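\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Second-order estimates, one chart at a time]{Second-order estimates in anisotropic elliptic problems, one boundary chart at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J60}
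\keywords{Anisotropic elliptic equations, stress field, Orlicz growth, convex domains, isocapacitary inequalities}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Antonini, Cianchi, Ciraolo, Farina and Maz'ya on the global $W^{1,2}$-regularity of the stress field in Dirichlet and Neumann problems for anisotropic equations with Orlicz growth and square-integrable data. It covers convex domains, Lipschitz domains whose weak curvatures obey an isocapacitary or a Marcinkiewicz condition, and local solutions. All these cases follow from one estimate in a single boundary chart, where the assumption on the curvatures survives convolution. The proof needs no smooth approximation of the whole domain, and no $L^\infty$, $C^{1,\alpha}$ or Schauder theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a bounded open set in $\rn$, $n\ge2$. A norm $H$ on $\rn$, a Young function $B(t)=\int_0^tb(s)\,ds$ and a datum $f$ determine the energy
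\[
\int_\Om F(\nabla u)\,dx-\int_\Om fu\,dx,\qquad\text{where } F(\xi)=B(H(\xi)).
\]
Its critical points solve
\begin{equation}\label{eq}
-\dv\A(\nabla u)=f\quad\text{in }\Om,
\end{equation}
where $\A(\xi)=\nabla F(\xi)=b(H(\xi))\nabla H(\xi)$ for $\xi\neq0$, and $\A(0)=0$. The $p$-Laplace equation is the case $H(\xi)=|\xi|$, $B(t)=t^p/p$. We couple \eqref{eq} with either the Dirichlet condition
\begin{equation}\label{dir}
u=0\quad\text{on }\partial\Om
\end{equation}
or the Neumann condition
\begin{equation}\label{neu}
\A(\nabla u)\cdot\nu=0\quad\text{on }\partial\Om,
\end{equation}
$\nu$ being the outer normal. The question is whether $f\in L^2(\Om)$ forces the stress field $\A(\nabla u)$ to belong to $W^{1,2}(\Om)$.

For linear equations in irregular domains this question goes back to Maz'ya \cite{Ma67}; see \cite{Gr} for convex domains. Cianchi and Maz'ya \cite{CM18} answered it for nonlinear isotropic equations. Systems are studied in \cite{CM19,BCDM}, and related boundary estimates can be found in \cite{MPZ,MMS,SV}. Interior estimates for anisotropic operators are due to Antonini, Ciraolo and Farina \cite{ACF} and to Guarnotta and Mosconi \cite{GM}. The global anisotropic result was established by Antonini, Cianchi, Ciraolo, Farina and Maz'ya \cite{ACCFM}. Our purpose is to prove it in a simpler way.

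The proof in \cite{ACCFM} rests on an anisotropic Reilly identity for $C^2$ functions in $C^2$ domains, and much of the work goes into reaching that setting. The operator is regularized twice, Schauder theory is applied, and the resulting solutions are averaged by means of the Banach--Saks theorem. The limits are taken with the help of $L^\infty$ bounds and of Lieberman's $C^{1,\alpha}$ estimates \cite{Li88,Li91}. The domain is approximated by smooth ones with controlled isocapacitary functions, whose construction is the subject of a separate paper \cite{An}. Three observations allow us to dispense with all this.

\smallskip
(a) \emph{Only one graph has to be smoothed.} We localize before approximating. In a chart where $\Om=\{x_n>\varphi(x')\}$, all we use is that $\nabla^2\varphi\ge-g\,\Id$ for a weight $g$ which supports a trace inequality with a small constant. These conditions are preserved by horizontal translations and by averaging. Hence they pass to the mollifications of $\varphi$ and $g$, with the same constant. Convex domains correspond to $g=0$. Their domain-independent estimate is not lost by localizing, because the cut-off errors cancel in a partition of unity.

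(b) \emph{Both boundary conditions are linear constraints on the stress field.} On the boundary, this field lies on the line spanned by $\nabla H(\nu)$ under \eqref{dir}, and in the complementary hyperplane $\nu^\perp$ under \eqref{neu}. The boundary inequality is thus a statement about $W^{1,2}$ vector fields, and classical solutions are not needed.

(c) \emph{The estimate supplies its own compactness.} A $W^{1,2}$ bound for the stress fields makes them converge almost everywhere, and then the gradients do too. This identifies the limit with no further regularity theory.

\smallskip
As a result, one sequence of auxiliary problems handles the interior, Dirichlet and Neumann cases together. The only other approximation is that of $f$, which is part of the definition of solution. Apart from textbook properties of Sobolev spaces, everything used is proved below.

Several ingredients are borrowed. The plan of squaring the equation, integrating by parts and absorbing the boundary term through capacities is that of \cite{CM18,CM19,ACCFM}. Matrix inequalities like \eqref{matrix} appear in \cite{GM,ACCFM}, and \cite{GM} regularizes integrand and boundary data together in the interior case. The Neumann half of Lemma \ref{lem:field} is essentially \cite[Theorem 3.1.1.1]{Gr}, and its Dirichlet half is a version for Sobolev fields of the identity of \cite{ACCFM}. Mollified graphs are also the starting point of \cite{An}, where they have to be glued into a domain. The truncation argument in Lemma \ref{lem:cap} is Maz'ya's \cite{Ma11}, and Lemma \ref{lem:marc} is known \cite{CM18,ACCFM}. So is Lemma \ref{lem:L1} \cite{CM17}, which we prove by a dyadic form of the level-set method of Maz'ya and Talenti.

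\section{Main results}\label{sec:main}

Throughout, $B\in C^2(0,\infty)$ is a Young function such that
\begin{equation}\label{hypB}
0<i_b:=\inf_{t>0}\frac{tb'(t)}{b(t)}\le s_b:=\sup_{t>0}\frac{tb'(t)}{b(t)}<\infty,
\end{equation}
and $H\in C^2(\rn\setminus\{0\})$ is a norm such that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{hypH}
\lambda\,\Id\le\tfrac12\nabla^2H^2(\xi)\le\Lambda\,\Id\quad\text{for }\xi\ne0.
\end{equation}
Condition \eqref{hypH} is invariant under orthogonal changes of coordinates. We set
\[
\iota=\min\{1,i_b\},\qquad\sigma=\max\{1,s_b\},\qquad K=\frac{\Lambda\sigma}{\lambda\iota}\ge 1.
\]
Matrices carry the Frobenius norm. Since an $L^2$ datum need not act on the energy space, solutions are understood in the generalized sense of \cite{ACCFM}, recalled in Sections \ref{sec:local} and \ref{sec:global}.

\begin{theorem}[Local estimate]\label{thm:local}
Let $\Om\subset\rn$ be any open set, $f\in L^2_{\rm loc}(\Om)$, and let $u$ be a generalized local solution to \eqref{eq}. Then $V=\A(\nabla u)\in W^{1,2}_{\rm loc}(\Om)$. For concentric balls $B_R\subset B_{2R}\Subset\Om$,
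\[
R^{-1}\|V\|_{L^2(B_R)}+\|\nabla V\|_{L^2(B_R)}\le c(n,K)\big(\|f\|_{L^2(B_{2R})}+R^{-\frac n2-1}\|V\|_{L^1(B_{2R})}\big).
\]
\end{theorem}

In the three global statements, $f\in L^2(\Om)$ and $u$ is a generalized solution to \eqref{eq} under either \eqref{dir} or \eqref{neu}. The diameter of $\Om$ is denoted by $d_\Om$.

\begin{theorem}[Convex domains]\label{thm:convex}
If $\Om$ is a bounded convex open set, then $\A(\nabla u)\in W^{1,2}(\Om)$, and
\[
\|\A(\nabla u)\|_{L^2(\Om)}\le c(n,K)\,d_\Om\|f\|_{L^2(\Om)},\qquad
\|\nabla(\A(\nabla u))\|_{L^2(\Om)}\le\sqrt K\,\|f\|_{L^2(\Om)}.
\]
\end{theorem}

Now let $\Om$ be a bounded Lipschitz domain, with Lipschitz characteristic $(L_\Om,R_\Om)$ as in Section \ref{sec:trace}. We write $\partial\Om\in W^{2,1}$ if the functions describing $\partial\Om$ have integrable weak second derivatives. In that case $\B$ denotes the weak second fundamental form. Put
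\[
\gamma(s)=s^{-\frac{n-2}{n-1}}\ \text{ if }n\ge3,\qquad\gamma(s)=\log(1+1/s)\ \text{ if }n=2,
\]
and
\[
\Psi_\Om(r)=\sup_{x\in\partial\Om}\ \sup_{0<s<\Hn(\partial\Om\cap B_r(x))}\gamma(s)\int_0^s|\B|^*(t)\,dt,
\]
where $|\B|^*$ is the decreasing rearrangement of $|\B|$ on $\partial\Om\cap B_r(x)$. The inner supremum is the norm of $\B$ in the Marcinkiewicz space $L^{n-1,\infty}$ if $n\ge3$, and in $L^{1,\infty}\log L$ if $n=2$.

\begin{theorem}[Curvatures in a Marcinkiewicz space]\label{thm:marc}
There is a positive constant $\kappa_0=\kappa_0(n,i_b,s_b,\lambda,\Lambda,L_\Om)$ such that, if $\partial\Om\in W^{2,1}$ and $\lim_{r\to0^+}\Psi_\Om(r)<\kappa_0$, then $\A(\nabla u)\in W^{1,2}(\Om)$ and
\begin{equation}\label{global}
\|\A(\nabla u)\|_{W^{1,2}(\Om)}\le c(i_b,s_b,\lambda,\Lambda,\Om)\,\|f\|_{L^2(\Om)}.
\end{equation}
\end{theorem}

This is a consequence of the next result, which is the central one. For a compact set $E\subset B_r(x)$, let $\capa(E,B_r(x))$ be the infimum of $\int|\nabla w|^2$ over Lipschitz functions $w$ with compact support in $B_r(x)$ such that $w\ge1$ on $E$. Define
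\[
\K_\Om(r)=\sup_{x\in\partial\Om}\ \sup_{E\subset B_r(x)}\frac{\int_{\partial\Om\cap E}|\B|\,d\Hn}{\capa(E,B_r(x))}.
\]

\begin{theorem}[Curvatures obeying an isocapacitary inequality]\label{thm:cap}
There is a positive constant $\kappa_1=\kappa_1(n,i_b,s_b,\lambda,\Lambda,L_\Om)$ such that, if $\partial\Om\in W^{2,1}$ and $\lim_{r\to0^+}\K_\Om(r)<\kappa_1$, then $\A(\nabla u)\in W^{1,2}(\Om)$ and \eqref{global} holds.
\end{theorem}

These are Theorems 2.1--2.4 of \cite{ACCFM}, with two small gains. The constant $\sqrt K$ in Theorem \ref{thm:convex} replaces $K$, and the thresholds $\kappa_0,\kappa_1$ do not depend on $R_\Om$ or $d_\Om$. Theorem 2.5 of \cite{ACCFM} supplements them with explicit expressions for the constant in \eqref{global} when $\partial\Om\in C^{2,\alpha}$. Such domains fall under Theorem \ref{thm:marc}, but we do not compute those expressions here.

\section{The function $\A$ and its regularization}

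For $\xi\neq0$, homogeneity gives $\nabla H(\xi)\cdot\xi=H(\xi)$, $\nabla^2H(\xi)\xi=0$, and $\nabla H(t\xi)=\pm\nabla H(\xi)$ for $t\ne0$. In the identity
\begin{equation}\label{split}
\tfrac12\nabla^2H^2=\nabla H\otimes\nabla H+H\nabla^2H
\end{equation}
both summands are positive semidefinite. Hence \eqref{hypH} implies
\begin{equation}\label{Hbounds}
\sqrt\lambda\,|\xi|\le H(\xi)\le\sqrt\Lambda\,|\xi|,\qquad\sqrt\lambda\le|\nabla H|\le\sqrt\Lambda,\qquad0\le H\nabla^2H\le\Lambda\,\Id.
\end{equation}
For $\e\in[0,1)$ define
\[
\tau_\e(t)=\frac{t+\e}{1+\e t},\qquad b_\e(t)=t\,\frac{b(\tau_\e(t))}{\tau_\e(t)},\qquad F_\e(\xi)=\int_0^{H(\xi)}b_\e(t)\,dt,\qquad\A_\e=\nabla F_\e.
\]
Thus $\A_\e=b_\e(H)\nabla H$, and $\A_0=\A$. From now on $p=1+\iota$.

\begin{lemma}\label{lem:A}
Let $\e\in[0,1)$.

{\rm(i)} The function $F_\e$ is strictly convex. For $\xi\ne0$ and every symmetric matrix $Y$,
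\begin{equation}\label{matrix}
|\nabla\A_\e(\xi)Y|^2\le K\tr\big((\nabla\A_\e(\xi)Y)^2\big).
\end{equation}
If $\e>0$, the eigenvalues of $\nabla\A_\e$ lie between two positive constants depending on $\e$.

{\rm(ii)} There are $c,C>0$, independent of $\e$, such that for $\xi\in\rn$ and $t\ge1$
\[
F_\e(\xi)\ge c|\xi|^p-C,\qquad|\A_\e(\xi)|\le C\big(t^\sigma+F_\e(\xi)/t\big).
\]

{\rm(iii)} As $\e\to0$, $F_\e\to F$ and $\A_\e\to\A$ locally uniformly. If $0\le\e_k\to0$ and $\A_{\e_k}(\xi_k)\to z$, then $\xi_k$ converges to a point $\xi$ with $\A(\xi)=z$.
\end{lemma}

\begin{proof}
The number $\theta=t\tau_\e'/\tau_\e=\frac t{t+\e}-\frac{\e t}{1+\e t}$ lies in $[0,1]$. Therefore
\[
\frac{tb_\e'(t)}{b_\e(t)}=1-\theta+\theta\,\frac{\tau_\e b'(\tau_\e)}{b(\tau_\e)}\in[\iota,\sigma].
\]
Since $b_\e(1)=b(1)$, integration yields
\begin{equation}\label{growth}
b(1)t^\iota\le b_\e(t)\le b(1)t^\sigma\ \text{ for }t\ge1,\qquad tb_\e(t)\le(1+\sigma)\int_0^tb_\e\ \text{ for }t\ge0.
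\end{equation}
This gives (ii); for the second inequality, distinguish the cases $H(\xi)\le t$ and $H(\xi)>t$.

Away from the origin,
\[
\nabla\A_\e=\frac{b_\e(H)}H\Big(\frac{Hb_\e'(H)}{b_\e(H)}\,\nabla H\otimes\nabla H+H\nabla^2H\Big).
\]
By \eqref{split} and \eqref{hypH}, the symmetric matrix in brackets has eigenvalues in $[\lambda\iota,\Lambda\sigma]$. So $F_\e$ is strictly convex, and the eigenvalues $\mu_i$ of $\nabla\A_\e(\xi)$ satisfy $\mu_i\le K\mu_j$. In an orthonormal eigenbasis, \eqref{matrix} reads $\sum\mu_i^2Y_{ij}^2\le K\sum\mu_i\mu_jY_{ij}^2$, and therefore holds. If $\e>0$, then $\e\le\tau_\e\le1/\e$, so $b_\e(t)/t$ stays between positive constants. This proves (i).

The increasing functions $b_\e$ converge pointwise to the continuous function $b$, hence locally uniformly. If $\A_{\e_k}(\xi_k)\to z$, then $\{\xi_k\}$ is bounded by \eqref{Hbounds} and \eqref{growth}. Each of its limit points solves $\A(\xi)=z$, and $\A$ is injective by (i). This proves (iii).
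\end{proof}

By \eqref{growth}, $B$ is doubling. For a bounded Lipschitz domain $D$, the Orlicz--Sobolev space $W^{1,B}(D)$ therefore consists of the functions $u\in W^{1,1}(D)$ with $\int_DF(\nabla u)<\infty$. It is contained in $W^{1,p}(D)$, and $W^{1,B}_0(D)$ is its subspace of functions with zero trace.

\section{A lemma for vector fields}

For a vector field $U$, with $\nabla U=(\partial_jU^i)_{ij}$, set
\[
S(U)=(\dv U)^2-\tr\big((\nabla U)^2\big),\qquad X(U)=(\dv U)\,U-(\nabla U)\,U.
\]
If $U$ is smooth, then $\dv X(U)=S(U)$. For a scalar function $h$, the product rule gives
\begin{equation}\label{product}
X(hU)=h^2X(U),\qquad S(hU)=h^2S(U)+X(U)\cdot\nabla(h^2).
\end{equation}
Let $D$ be open, $U\in W^{1,2}(D)$ and $Z\in W^{1,2}_0(D)$. Two integrations by parts, with $Z$ smooth at first, show that $\int_D\dv U\dv Z=\int_D\tr(\nabla U\nabla Z)$. Consequently,
\begin{equation}\label{null}
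\int_DS(U+Z)=\int_DS(U);\qquad\text{in particular, }\int_DS(Z)=0.
\end{equation}

Points of $\rn$ are written as $x=(x',x_n)$. We denote by $B_r$ and $B_r'$ the balls of radius $r$ about the origin in $\rn$ and $\R^{n-1}$, and put $B_r^+=B_r\cap\{x_n>0\}$. A function $\varphi$ of $x'$ comes with its graph $\Gamma$ and with
\begin{equation}\label{shear}
\Phi(y)=(y',y_n+\varphi(y')),\qquad\omega(x)=(\nabla\varphi(x'),-1),\qquad N=\nabla H(\omega).
\end{equation}
The shear $\Phi$ preserves volume. On $\Gamma$, the outer unit normal to $\{x_n>\varphi\}$ satisfies $\nu\,d\Hn=\omega\,dx'$.

\begin{lemma}\label{lem:field}
Let $\varphi$ and $g\ge0$ be smooth near $\overline{B_1'}$, with $\nabla^2\varphi\ge-g\,\Id$, and let $D=\Phi(B_1^+)$. Let $U\in W^{1,2}(D)$ be a vector field vanishing near $\partial D\setminus\Gamma$. Assume that its trace is either parallel to $N$ a.e.\ on $\Gamma$, or orthogonal to $\omega$ a.e.\ on $\Gamma$. Then
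\begin{equation}\label{field}
\int_DS(U)\,dx\ge-\frac{n\Lambda}\lambda\int_{B_1'}g(x')\,|U(x',\varphi(x'))|^2\,dx'.
\end{equation}
\end{lemma}

\begin{proof}
Any field $U$ can be split as
\[
U=hN+Z,\qquad h=\frac{U\cdot\omega}{H(\omega)},
\]
and then $Z\cdot\omega=0$ throughout $D$, because $N\cdot\omega=H(\omega)$. We claim that $hN$ and $Z$ both satisfy \eqref{field} whenever $U\in W^{1,2}(D)$ vanishes near $\partial D\setminus\Gamma$, with no condition on $\Gamma$. As $N$ is of class $C^1$, by density it suffices to consider smooth $U$.

For fields $W$ vanishing near $\partial D\setminus\Gamma$, the divergence theorem gives $\int_DS(W)=\int_{B_1'}X(W)\cdot\omega\,dx'$, the last integrand being evaluated on $\Gamma$. This holds for smooth $W$, and for $W\in C^1(\overline D)$ by approximation. Now $\nabla\omega$ is symmetric and $\nabla\omega\ge-g\,\Id$. Also, $\nabla N=\nabla^2H(\omega)\nabla\omega$, whence $\omega^T\nabla N=0$. By \eqref{product} and \eqref{Hbounds},
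\[
X(hN)\cdot\omega=h^2\tr\big(H(\omega)\nabla^2H(\omega)\nabla\omega\big)\ge-n\Lambda gh^2\ge-\frac{n\Lambda}\lambda\,g\,|hN|^2.
\]
Differentiating the identity $Z\cdot\omega=0$ in the direction $Z$ gives
\[
X(Z)\cdot\omega=-\big((\nabla Z)Z\big)\cdot\omega=(\nabla\omega)Z\cdot Z\ge-g|Z|^2.
\]
The claim follows.

Under the assumption of the lemma, one of the fields $hN$ and $Z$ belongs to $W^{1,2}_0(D)$. The other one has the same trace as $U$ and, by \eqref{null}, the same integral of $S$.
\end{proof}

\section{Local regularity, in the interior and at the boundary}\label{sec:local}

Let $0<r<r'$, and let $\varphi:B'_{r'}\to\R$ be $L$-Lipschitz. Our geometric assumption is that, for some nonnegative $g\in L^1(B'_{r'})$ and some $\kappa\ge0$,
\begin{equation}\label{G}
\nabla^2\varphi\ge-g\,\Id,\qquad\int_{B'_{r'}}g(y')\,w(y',0)^2\,dy'\le\kappa\int_{B_{r'}}|\nabla w|^2\,dy.
\end{equation}
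The first inequality is meant in the sense of distributions. The second is required for every Lipschitz function $w$ with compact support in $B_{r'}$.

We treat three cases at once. In the interior case (I), $\varphi=g=0$, $L=\kappa=0$ and $G_\rho=B_\rho$. In the Dirichlet case (D) and in the Neumann case (N), $G_\rho=B_\rho^+$. Set $D_\rho=\Phi(G_\rho)$. A function in $W^{1,1}(D_r)$ is called a \emph{variation} if its trace vanishes on $\partial D_r$ in cases (I) and (D), and on $\partial D_r\setminus\Gamma$ in case (N).

\begin{proposition}\label{prop}
Assume \eqref{G} with
\[
\kappa\le\kappa_*:=\frac\lambda{8n\Lambda K(1+L)^2}.
\]
Let $f\in L^\infty(D_r)$ and $u\in W^{1,B}(D_{r'})$, with $u=0$ on $\Gamma$ in case {\rm(D)}. Suppose that $V=\A(\nabla u)$ satisfies
\begin{equation}\label{weakloc}
\int_{D_r}V\cdot\nabla\psi=\int_{D_r}f\psi\quad\text{for every variation }\psi\in W^{1,B}(D_r).
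\end{equation}
Then $V\in W^{1,2}(D_\rho)$ for every $\rho<r$, and
\begin{equation}\label{est1}
r^{-1}\|V\|_{L^2(D_{r/2})}+\|\nabla V\|_{L^2(D_{r/2})}\le c(n,K,L)\big(\|f\|_{L^2(D_r)}+r^{-\frac n2-1}\|V\|_{L^1(D_r)}\big).
\end{equation}
If $\kappa=0$, then every Lipschitz function $\eta$ with compact support in $\Phi(B_r)$ satisfies
\begin{equation}\label{est2}
\frac1K\int_{D_r}\eta^2|\nabla V|^2\le\int_{D_r}\eta^2f^2+\int_{D_r}X(V)\cdot\nabla(\eta^2).
\end{equation}
\end{proposition}

\begin{proof}
Passing to $u(rx)/r$, $rf(rx)$, $\varphi(rx')/r$ and $rg(rx')$ does not affect $\A$, $L$ or $\kappa$. So we assume that $r=1$, and work in the fixed set $G=G_1$. Put $v=u\circ\Phi$, write $f$ for $f\circ\Phi$, and let $\Z$ be the space of functions $\psi\circ\Phi$, with $\psi$ a variation. Integrals and norms are taken over $G$ unless otherwise indicated.

\smallskip\noindent\emph{Step 1: the auxiliary problems.}
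Let $\varrho_k$ denote standard radial mollifiers, in $\R^{n-1}$ or in $\rn$, supported in balls of radius less than $r'-1$. The functions $\varphi_k=\varphi*\varrho_k$ and $g_k=g*\varrho_k$ are smooth near $\overline{B_1'}$. Moreover, $|\nabla\varphi_k|\le L$, $\nabla\varphi_k\to\nabla\varphi$ a.e., and $\nabla^2\varphi_k\ge-g_k\Id$. If $w$ is Lipschitz with compact support in $B_1$, then \eqref{G}, applied to the horizontal translates of $w$, gives
\[
\int_{B_1'}g_k(y')\,w(y',0)^2\,dy'=\int\varrho_k(z')\int g(y')\,w(y'+z',0)^2\,dy'\,dz'\le\kappa\int_{B_1}|\nabla w|^2.
\]
By even reflection and density, in cases (D) and (N)
\begin{equation}\label{tracek}
\int_{B_1'}g_k(y')\,w(y',0)^2\,dy'\le2\kappa\int|\nabla w|^2
\end{equation}
for every $w\in W^{1,2}(G)$ vanishing near $\partial B_1$.

Let $\Phi_k,\omega_k,N_k$ be associated with $\varphi_k$ as in \eqref{shear}. Define
\[
\nabla_kw=M_k\nabla w,\qquad\text{where }M_k\xi=(\xi',0)-\xi_n\,\omega_k.
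\]
This is the gradient of $w\circ\Phi_k^{-1}$, read in the coordinates $y$. The symbols $\dv_k,S_k,X_k$ have the analogous meaning, and the index $\infty$ refers to $\varphi$ itself. The matrices $M_k$ and $M_k^{-1}$ have operator norm at most $1+L$, and $M_k\to M_\infty$ a.e.

Extend $v$ to $B_{r'}$ by odd reflection in case (D) and by even reflection in case (N), and set $z_k=v*\varrho_k$. Then $z_k\to v$ in $W^{1,p}(G)$, $\nabla z_k\to\nabla v$ a.e., and $z_k=0$ on $\{y_n=0\}$ in case (D). By the doubling property and Jensen's inequality, $F(\nabla_kz_k)\le C\,B(|\nabla v|)*\varrho_k$. The right-hand side converges in $L^1(G)$, so $\int F(\nabla_kz_k)\to\int F(\nabla_\infty v)$. Since each $\nabla_kz_k$ is bounded, we may choose $\e_k\to0^+$ such that $|F_{\e_k}(\nabla_kz_k)-F(\nabla_kz_k)|\le1/k$ in $G$. Abbreviate $F_k=F_{\e_k}$, $\A_k=\A_{\e_k}$, $F_\infty=F$, and set
\[
J_k(w)=\int\big(F_k(\nabla_kw)-fw\big).
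\]

Let $v_k$ minimize $J_k$ in $z_k+(\Z\cap W^{1,2}(G))$. It exists because $F_k$ is convex and comparable to $|\xi|^2$. By construction,
\begin{equation}\label{energy}
J_k(v_k)\le J_k(z_k)\longrightarrow J_\infty(v).
\end{equation}
Lemma \ref{lem:A}(ii) and the Poincar\'e inequality for $v_k-z_k$ then give
\begin{equation}\label{bounded}
\sup_k\Big(\|v_k\|_{W^{1,p}}+\int F_k(\nabla_kv_k)\Big)<\infty.
\end{equation}
The field $W_k=\A_k(\nabla_kv_k)$ satisfies the Euler--Lagrange equation
\begin{equation}\label{EL}
\int W_k\cdot\nabla_k\psi=\int f\psi\qquad\text{for }\psi\in\Z\cap W^{1,2}(G).
\end{equation}

\smallskip\noindent\emph{Step 2: for fixed $k$, $v_k\in W^{2,2}(G_\rho)$ for all $\rho<1$.}
This is Nirenberg's classical argument, and its constants may depend on $k$. Equation \eqref{EL} reads $\int\mathbf a(y,\nabla v_k)\cdot\nabla\psi=\int f\psi$, with $\mathbf a(y,\xi)=M_k^T\A_k(M_k\xi)$. The field $\mathbf a$ is Lipschitz and strongly monotone in $\xi$, and $|\mathbf a(y,\xi)-\mathbf a(\bar y,\xi)|\le C|y-\bar y||\xi|$. Let $\zeta\in C_c^\infty(B_1)$, and let $\Delta_h$ be the difference quotient in the direction $e_j$. For small $h$, the function $\Delta_{-h}(\zeta^2\Delta_hv_k)$ is admissible in \eqref{EL} if $j<n$, and for every $j$ if $\zeta$ is supported in $G$. Testing with it and using Young's inequality, we get
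\[
\int\zeta^2|\Delta_h\nabla v_k|^2\le C\int\big(f^2+|\nabla v_k|^2\big).
\]
Thus $v_k\in W^{2,2}_{\rm loc}(G)$, and all its second derivatives but $\partial_{nn}v_k$ belong to $L^2(G_\rho)$.

Since $\A_k$ is Lipschitz, and of class $C^1$ outside the origin, the chain rule yields
\begin{equation}\label{chain}
\nabla_kW_k=\nabla\A_k(\nabla_kv_k)\,Y_k\quad\text{a.e.\ in }\{\nabla v_k\ne0\}.
\end{equation}
Here $Y_k$ is the Hessian of $v_k\circ\Phi_k^{-1}$ read in the coordinates $y$, a symmetric matrix. Both $\nabla W_k$ and $\nabla^2v_k$ vanish a.e.\ in $\{\nabla v_k=0\}$. By \eqref{EL}, $\dv_kW_k=-f$ a.e. In this equation the coefficient of $\partial_{nn}v_k$ is $\nabla\A_k\,\omega_k\cdot\omega_k$, which is bounded away from zero, and all the other terms belong to $L^2(G_\rho)$. Hence $v_k\in W^{2,2}(G_\rho)$ and $W_k\in W^{1,2}(G_\rho)$.

\smallskip\noindent\emph{Step 3: the uniform estimate.}
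Consider the trace of $W_k$ on $\{y_n=0\}$. In case (D), $v_k$ and its horizontal derivatives have zero trace. So the trace of $\nabla_kv_k$ is a multiple of $\omega_k$, and that of $W_k$ is a multiple of $N_k$. In case (N), \eqref{EL} and the divergence theorem give $W_k\cdot\omega_k=0$.

Let $\eta$ be Lipschitz with compact support in $B_1$. In cases (D) and (N), Lemma \ref{lem:field} applies to $(\eta W_k)\circ\Phi_k^{-1}$. Combined with \eqref{tracek}, it gives
\[
-\int S_k(\eta W_k)\le\frac{2n\Lambda\kappa}\lambda\int|\nabla(\eta W_k)|^2\le\frac\kappa{2K\kappa_*}\int\big(\eta^2|\nabla_kW_k|^2+|W_k|^2|\nabla_k\eta|^2\big).
\]
In case (I) the left-hand side vanishes, by \eqref{null}. On the other hand, \eqref{chain}, \eqref{matrix} and the equation show that $|\nabla_kW_k|^2\le K(f^2-S_k(W_k))$ a.e. Multiply by $\eta^2/K$, integrate, and use \eqref{product} to obtain
\begin{equation}\label{key}
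\begin{split}
\frac1K\int\eta^2|\nabla_kW_k|^2\le{}&\int\eta^2f^2+\int X_k(W_k)\cdot\nabla_k(\eta^2)\\
&+\frac\kappa{2K\kappa_*}\int\big(\eta^2|\nabla_kW_k|^2+|W_k|^2|\nabla_k\eta|^2\big).
\end{split}
\end{equation}
Recall that $\kappa\le\kappa_*$, and note that $|X_k(W_k)|\le c(n)|W_k||\nabla_kW_k|$. If $0\le\eta\le1$, Young's inequality yields
\[
\|\nabla(\eta W_k)\|_{L^2}\le c\|f\|_{L^2}+c\big\||\nabla\eta|\,W_k\big\|_{L^2},\qquad c=c(n,K,L).
\]
Given $\rho<1$, take $\eta=\zeta^{n+1}$, where $\zeta\in C_c^\infty(B_1)$, $0\le\zeta\le1$ and $\zeta=1$ in $B_\rho$. Then $|\nabla\eta|\le c(n,\rho)\zeta^n$. By the H\"older and Sobolev inequalities,
\[
\|\zeta^nW_k\|_{L^2}\le\|\eta W_k\|_{L^{2n/(n-1)}}^{\frac n{n+1}}\|W_k\|_{L^1}^{\frac1{n+1}}\le c(n)\|\nabla(\eta W_k)\|_{L^2}^{\frac n{n+1}}\|W_k\|_{L^1}^{\frac1{n+1}}.
\]
Young's inequality once more, and the Poincar\'e inequality for $\eta W_k$, lead to
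\begin{equation}\label{uniform}
\|W_k\|_{W^{1,2}(G_\rho)}\le c(n,K,L,\rho)\big(\|f\|_{L^2}+\|W_k\|_{L^1}\big).
\end{equation}

\smallskip\noindent\emph{Step 4: the limit.}
By Lemma \ref{lem:A}(ii) and \eqref{bounded}, $\int_E|W_k|\le C(t^\sigma|E|+1/t)$ for all measurable $E\subset G$ and $t\ge1$. So $\{W_k\}$ is bounded and equi-integrable in $L^1(G)$. By \eqref{uniform} and the theorems of Rellich and Vitali, a subsequence satisfies, for every $\rho<1$,
\[
W_k\rightharpoonup W\ \text{ in }W^{1,2}(G_\rho),\qquad W_k\to W\ \text{ in }L^2(G_\rho),\text{ in }L^1(G),\text{ and a.e.}
\]
We may also assume that $v_k\rightharpoonup\bar v$ in $W^{1,p}(G)$. Then $\bar v-v\in\Z$, and $\nabla_kv_k\rightharpoonup\nabla_\infty\bar v$ in $L^p(G)$. By Lemma \ref{lem:A}(iii), $\nabla_kv_k$ converges a.e. Its limit must be $\nabla_\infty\bar v$, and so $W=\A(\nabla_\infty\bar v)$.

Fatou's lemma and \eqref{energy} give $J_\infty(\bar v)\le J_\infty(v)$. In particular $\bar v\in W^{1,B}(G)$, and $(\bar v-v)\circ\Phi^{-1}$ is admissible in \eqref{weakloc}. Therefore
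\[
\int\Big(F(\nabla_\infty\bar v)-F(\nabla_\infty v)-\A(\nabla_\infty v)\cdot\nabla_\infty(\bar v-v)\Big)=J_\infty(\bar v)-J_\infty(v)\le0.
\]
As $F$ is strictly convex, $\nabla\bar v=\nabla v$ a.e. Thus $W=V\circ\Phi$, and \eqref{est1} follows from \eqref{uniform} with $\rho=1/2$.

If $\kappa=0$, the last term in \eqref{key} is absent. We have that $\nabla_kW_k\rightharpoonup\nabla_\infty W$ weakly in $L^2(G_\rho)$, and $W_k\otimes\nabla_k(\eta^2)\to W\otimes\nabla_\infty(\eta^2)$ strongly in $L^2(G)$. Hence the term containing $X_k$ converges, and the left-hand side is lower semicontinuous. Returning to the coordinates $x$ gives \eqref{est2}.
\end{proof}

We turn to generalized solutions. Let $T_t(s)=\max\{-t,\min\{s,t\}\}$. If $u:\Om\to\R$ is measurable and $T_t(u)\in W^{1,1}_{\rm loc}(\Om)$ for all $t>0$, then $\nabla u$ denotes the measurable field which agrees with $\nabla T_t(u)$ a.e.\ in $\{|u|<t\}$, for every $t$ (see \cite{BBGGPV}).

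Such a function is a \emph{generalized local solution} if $\A(\nabla u)\in L^1_{\rm loc}(\Om)$, \eqref{eq} holds in the sense of distributions, and $u$ can be approximated as follows. There are $f_k\in C_c^\infty(\Om)$ tending to $f$ in $L^2_{\rm loc}(\Om)$, and local weak solutions $u_k\in W^{1,B}_{\rm loc}(\Om)$ with data $f_k$, such that $u_k\to u$ and $\nabla u_k\to\nabla u$ a.e., and $\int_{\Om'}|\A(\nabla u_k)|\to\int_{\Om'}|\A(\nabla u)|$ for all open $\Om'\Subset\Om$. Local weak solutions are tested against all compactly supported functions in $W^{1,B}$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Apply case (I) of Proposition \ref{prop} to $u_k$, with $r=2R$. The fields $\A(\nabla u_k)$ are then bounded in $W^{1,2}(B_R)$, and converge a.e.\ to $V$. So they converge weakly, and \eqref{est1} passes to the limit.
\end{proof}

\section{Weak curvatures and trace inequalities}\label{sec:trace}

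A connected open set $\Om$ is a \emph{Lipschitz domain with characteristic} $(L,R)=(L_\Om,R_\Om)$, $0<R<1$, if each $x_0\in\partial\Om$ is the origin of an orthogonal system of coordinates in which
\[
\Om\cap\big(B_R'\times(-\ell,\ell)\big)=\{x:\ x'\in B_R',\ \varphi(x')<x_n<\ell\},\qquad\ell=(1+L)R,
\]
for an $L$-Lipschitz function $\varphi$ with $\varphi(0)=0$. For $r'\le R$, the set $\Phi(B_{r'})$ is a neighborhood of $x_0$. It is contained in this cylinder and in $B_{(1+L)r'}$, and it meets $\Om$ in $\Phi(B_{r'}^+)$.

In this section $\Om$ is bounded, $\partial\Om\in W^{2,1}$, and $c$ denotes constants depending only on $n$ and $L$. In each chart, $\B=\nabla^2\varphi/\sqrt{1+|\nabla\varphi|^2}$ in the coordinates $x'$. Hence $|\nabla^2\varphi|\,dx'\le c\,|\B|\,d\Hn$.

\begin{lemma}\label{lem:cap}
If $r'\le R$, then in every chart \eqref{G} holds with $g=|\nabla^2\varphi|$ and $\kappa=c\,\K_\Om((1+L)r')$.
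\end{lemma}

\begin{proof}
Let $\mu$ be the measure $|\B|\,d\Hn$ on $\partial\Om$, and let $\rho=(1+L)r'$. Take a Lipschitz function $z$ with compact support in $B_\rho$. For $j\in\mathbb Z$, the function $\min\{(2^{1-j}|z|-1)_+,1\}$ competes for the capacity of $\{|z|\ge2^j\}$. Therefore
\[
\int z^2\,d\mu\le\sum_j4^{j+1}\mu(\{|z|\ge2^j\})\le16\,\K_\Om(\rho)\sum_j\int_{\{2^{j-1}<|z|<2^j\}}|\nabla z|^2\le16\,\K_\Om(\rho)\int|\nabla z|^2.
\]
Choose $z=w\circ\Phi^{-1}$, with $w$ as in \eqref{G}.
\end{proof}

\begin{lemma}\label{lem:marc}
If $r\le R/(1+L)$, then $\K_\Om(r)\le c\,\Psi_\Om(r)$.
\end{lemma}

\begin{proof}
Work in the chart at $x_0$. Let $E\subset B_r$ be compact, with $s=\Hn(E\cap\partial\Om)>0$. Let $\chi$ be the characteristic function of the projection of $E\cap\partial\Om$ on $\R^{n-1}$, so that $s/(1+L)\le\int\chi\le s$. If $w$ competes for $\capa(E,B_r)$, then $w\circ\Phi$ is supported in $B_1$, and its trace $z$ on $\{y_n=0\}$ is at least $1$ where $\chi=1$. The trace theorem and the Poincar\'e inequality give $\int(1+|\xi|)|\hat z|^2\,d\xi\le c\int|\nabla w|^2$, the hat denoting the Fourier transform in $\R^{n-1}$. Hence
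\[
s^2\le c\Big(\int\chi z\,dy'\Big)^2\le c\int|\nabla w|^2\,dx\int\frac{|\hat\chi|^2}{1+|\xi|}\,d\xi.
\]
Split the last integral at $|\xi|=s^{-1/(n-1)}$. Using $|\hat\chi|\le cs$ inside and $\int|\hat\chi|^2\le cs$ outside, we bound it by $cs^2\gamma(s)$. Thus $1/\gamma(s)\le c\capa(E,B_r)$, and
\[
\int_{E\cap\partial\Om}|\B|\,d\Hn\le\int_0^s|\B|^*\,dt\le\frac{\Psi_\Om(r)}{\gamma(s)}\le c\,\Psi_\Om(r)\capa(E,B_r).\qedhere
\]
\end{proof}

\section{Global estimates: Dirichlet and Neumann problems}\label{sec:global}

Let $\Om$ be a bounded Lipschitz domain. Set $\mathcal W=W^{1,B}_0(\Om)$ for the Dirichlet problem, and $\mathcal W=W^{1,B}(\Om)$ for the Neumann problem, in which all data have mean zero. For bounded $f$, a \emph{weak solution} is a function $u\in\mathcal W$ such that
\begin{equation}\label{weak}
\int_\Om\A(\nabla u)\cdot\nabla\psi=\int_\Om f\psi\qquad\text{for all }\psi\in\mathcal W.
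\end{equation}
For $f\in L^2(\Om)$, a \emph{generalized solution} is a function $u$ with the following properties. Its truncations belong to $W^{1,1}_0(\Om)$, respectively to $W^{1,1}(\Om)$. One has $\A(\nabla u)\in L^1(\Om)$, and \eqref{weak} holds for $\psi$ in $C_c^\infty(\Om)$, respectively in $C^\infty(\Om)\cap W^{1,\infty}(\Om)$. Finally, $u$ is the a.e.\ limit of weak solutions $u_k$ with data $f_k\in C_c^\infty(\Om)$ tending to $f$ in $L^2(\Om)$.

By the next lemma and weak lower semicontinuity, it suffices to prove the global estimates for weak solutions with bounded data.

\begin{lemma}\label{lem:limit}
If $\{\A(\nabla u_k)\}$ is bounded in $W^{1,2}(\Om)$, then a subsequence converges weakly in this space to $\A(\nabla u)$.
\end{lemma}

\begin{proof}
A subsequence converges weakly and a.e.\ to some $V$. By Lemma \ref{lem:A}(iii), $\nabla u_k\to Z$ a.e., where $\A(Z)=V$. Since $F(\xi)\le\A(\xi)\cdot\xi$, testing with $T_t(u_k)$ gives $\int_\Om F(\nabla T_t(u_k))\le t\|f_k\|_{L^1(\Om)}$. Hence $T_t(u_k)\rightharpoonup T_t(u)$ in $W^{1,p}(\Om)$. In $\{|u|<t\}$ we have $\nabla T_t(u_k)\to Z$ a.e. So $Z=\nabla u$ a.e.\ in this set, for every $t$.
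\end{proof}

It remains to control the $L^1$ norm in \eqref{est1}. Let $C_S$ be a constant in the Sobolev inequality $\|w\|_{L^{n/(n-1)}(\Om)}\le C_S\|\nabla w\|_{L^1(\Om)}$. For the Dirichlet problem we require it for $w\in W^{1,1}_0(\Om)$, and $C_S=C_S(n)$. For the Neumann problem we require it for those $w\in W^{1,1}(\Om)$ which vanish on at least half of $\Om$, and $C_S=C_S(\Om)$.

\begin{lemma}\label{lem:L1}
Every weak solution satisfies $\|\A(\nabla u)\|_{L^1(\Om)}\le c(n)\sqrt K\,C_S|\Om|^{1/n}\|f\|_{L^1(\Om)}$.
\end{lemma}

\begin{proof}
For the Neumann problem, subtract from $u$ a median. Put $h=H(\nabla u)$ and, for $j\ge0$,
\[
m_j=2^{-j}|\Om|,\qquad t_j=\min\{t\ge0:|\{u>t\}|\le m_j\},\qquad E_j=\{t_j<u<t_{j+1}\}.
\]
Then $t_0=0$ and $|E_j|\le m_j$. If $\delta=t_{j+1}-t_j>0$, then $|\{u\ge t_{j+1}\}|\ge m_{j+1}$. Using $w=\min\{(u-t_j)_+,\delta\}$ in \eqref{weak} and in the Sobolev inequality, we find
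\[
\int_{E_j}h\,b(h)\le\delta\|f\|_{L^1(\Om)},\qquad\delta\,m_{j+1}^{1-1/n}\le\frac{C_S}{\sqrt\lambda}\int_{E_j}h.
\]
Since $b$ is increasing, Chebyshev's integral inequality gives $\int_{E_j}h\int_{E_j}b(h)\le|E_j|\int_{E_j}h\,b(h)$. Together, these inequalities imply
\[
\int_{E_j}b(h)\le\frac{2C_S}{\sqrt\lambda}\,m_{j+1}^{1/n}\,\|f\|_{L^1(\Om)}.
\]
Sum over $j$. As $\nabla u=0$ a.e.\ on each level set of $u$, this bounds the integral of $b(h)$ over $\{u\ge0\}$. The same argument applies to $-u$, and $|\A(\nabla u)|\le\sqrt\Lambda\,b(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $u$ be a weak solution with bounded $f$, and let $V=\A(\nabla u)$. Set $\kappa_1=\kappa_*/c$, with $c$ as in Lemma \ref{lem:cap}. That lemma provides $r>0$ such that \eqref{G} holds in every boundary chart, with $r'=2r\le R_\Om$ and $\kappa\le\kappa_*$. Variations in $W^{1,B}(D_r)$, extended by zero, belong to $\mathcal W$. Hence case (D) or (N) of Proposition \ref{prop} applies at every boundary point. Case (I) applies, with a suitable radius, at every interior point. Finitely many of the resulting neighborhoods $\Phi(B_{r/2})$ cover $\overline\Om$, and they do not depend on $u$ or $f$. Adding the estimates \eqref{est1}, we see that $V\in W^{1,2}(\Om)$ and
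\[
\|V\|_{W^{1,2}(\Om)}\le c(i_b,s_b,\lambda,\Lambda,\Om)\big(\|f\|_{L^2(\Om)}+\|V\|_{L^1(\Om)}\big).
\]
Lemma \ref{lem:L1} gives \eqref{global}, and Lemma \ref{lem:limit} extends it to generalized solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marc}]
By Lemma \ref{lem:marc}, Theorem \ref{thm:cap} applies if $\kappa_0=\kappa_1/c(n,L_\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Again we may assume that $u$ is a weak solution with bounded $f$. A bounded convex open set is a Lipschitz domain described by convex functions $\varphi$. So \eqref{G} holds with $g=0$ and $\kappa=0$, and the covering argument above shows that $V=\A(\nabla u)\in W^{1,2}(\Om)$. Choose finitely many smooth functions $\eta_j$, each supported in one of the sets of the covering, such that $\sum_j\eta_j^2=1$ on $\overline\Om$. Add the inequalities \eqref{est2} with $\eta=\eta_j$. The terms containing $X(V)$ cancel, because $\sum_j\nabla(\eta_j^2)=0$ in $\Om$. What remains is
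\[
\int_\Om|\nabla V|^2\le K\int_\Om f^2.
\]

Next, $|\int_\Om V|\le c(n,K)\,d_\Om\|f\|_{L^1(\Om)}$. For the Dirichlet problem this follows from Lemma \ref{lem:L1}. For the Neumann problem, take $\psi=x_i-\bar x_i$ in \eqref{weak}, with $\bar x\in\Om$. Thus the mean value $V_\Om$ of $V$ satisfies $|\Om|^{1/2}|V_\Om|\le c(n,K)\,d_\Om\|f\|_{L^2(\Om)}$. The Poincar\'e inequality on convex sets \cite{PW},
\[
\|V-V_\Om\|_{L^2(\Om)}\le c(n)\,d_\Om\|\nabla V\|_{L^2(\Om)},
\]
now gives the bound for $\|V\|_{L^2(\Om)}$.
\end{proof}

\end{document}
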